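\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Hel}{\mathcal{H}_{c_0}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}

\title{A short existence proof for embedded Canham--Helfrich spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

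\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract:}
Rupp and Scharrer showed that the Helfrich energy has a smoothly embedded minimizer among spheres of given area and volume whenever its infimum lies below an explicit threshold. We give a short proof of their theorem, with a better threshold. A Li--Yau inequality with a boundary term rules out thin necks, so that minimizing sequences become equicontinuous as in the classical Plateau problem. Smoothness of the limit follows by hole filling. The proof needs no varifolds, currents, bubble trees or conservation laws.
\end{abstract}

\section{Introduction}

A \emph{vesicle} is a closed membrane whose thickness is negligible compared with its size. Following Canham \cite{Canham} and Helfrich \cite{Helfrich}, one predicts its shape by minimizing a bending energy at fixed area and enclosed volume. Let $f\colon\Sigma\to\R^3$ be an immersion of an oriented surface, with unit normal $n$, area measure $\mu$ and mean curvature vector $Hn$. Thus $H=2/R$ on a sphere of radius $R$ with its inner normal. Given a \emph{spontaneous curvature} $c_0\in\R$, the \emph{Helfrich energy}, the area and the volume of $f$ are
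\[
\Hel(f):=\frac14\int_\Sigma (H-c_0)^2\dd\mu,\qquad
\CA(f):=\mu(\Sigma),\qquad
\CV(f):=-\frac13\int_\Sigma\langle f,n\rangle\dd\mu .
\]
The case $c_0=0$ gives the \emph{Willmore energy} $\CW:=\mathcal H_0$.

\begin{problem}\label{problem}
Given $c_0\in\R$ and $A_0,V_0>0$, let $\CM$ be the set of smooth embeddings $f\colon\Sph\to\R^3$ with $\CA(f)=A_0$ and $\CV(f)=V_0$. Find $f\in\CM$ which attains
\[
\eta=\eta(c_0,A_0,V_0):=\inf_{\CM}\Hel .
\]
\end{problem}

Schygulla \cite{Schygulla} solved this problem for $c_0=0$. In general there is no solution, since a minimizing sequence may pinch into two spheres \cite[Example~1.2]{RS}. Mondino and Scharrer \cite{MS} found minimizers in the larger class of bubble trees of weak branched immersions. Rupp and Scharrer \cite[Theorem~1.6]{RS} then proved that Problem~\ref{problem} is solvable if $\eta<8\pi+\Gamma_{\mathrm{RS}}$, where
\[
\Gamma_{\mathrm{RS}}:=
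\begin{cases}
4\pi\Bigl(\sqrt{1+\frac{|c_0|V_0}{162(A_0+\frac23|c_0|V_0)}}-1\Bigr)&\text{if }c_0<0,\\[1ex]
-6c_0(4\pi^2V_0)^{1/3}&\text{if }c_0\ge0.
\end{cases}
\]
Their key discovery is a version of the Li--Yau inequality \cite{LY} for closed surfaces,
\begin{equation}\label{eq:LY}
4\pi\,\#f^{-1}\{a\}\le\Hel(f)+2c_0\CV_c(f,a),\qquad
\CV_c(f,a):=-\int_\Sigma\frac{\langle f-a,n\rangle}{|f-a|^2}\dd\mu,
\end{equation}
in which $\CV_c$ is called the \emph{concentrated volume}.

In \cite{RS}, inequality \eqref{eq:LY} is applied to a limit obtained from the bubble tree compactness theorem of \cite{MR,MS}. For this purpose it is proved for oriented varifolds, and the sign of $\CV_c$ is tracked by means of currents and sets of finite perimeter. Smoothness is taken from \cite[Theorem~4.3]{MS}, which rests on the conservation laws of Rivi\`ere \cite{Riviere}. Scharrer \cite{Scharrer} later treated surfaces of bounded genus, using a lower semicontinuity theorem for varifolds and the same regularity result.

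\subsection{Main results}

We give a direct proof of the following form of the Rupp--Scharrer theorem.

\begin{thm}\label{thm:main}
Let $c_0\in\R$ and $A_0,V_0>0$, and set
\[
\Gamma:=
\begin{cases}
\dfrac{4\pi|c_0|V_0}{32A_0+33|c_0|V_0}&\text{if }c_0<0,\\[2ex]
-4c_0(6\pi^2V_0)^{1/3}&\text{if }c_0\ge0.
\end{cases}
\]
If $\eta<8\pi+\Gamma$, then $\eta$ is attained by a smooth embedding. Moreover, $\Gamma\ge\Gamma_{\mathrm{RS}}$, we have $\Gamma>0$ for $c_0<0$, and for each $c_0\le0$ there are $A_0,V_0>0$ with $\eta<8\pi$.
\end{thm}

The threshold comes from estimating $\CV_c$ in the next criterion, which is the counterpart of \cite[Theorem~6.10]{RS} for smooth minimizing sequences.

\begin{thm}\label{thm:criterion}
Suppose there are $0<\delta<1$ and a sequence $f_k\in\CM$ with $\Hel(f_k)\to\eta$ and
\begin{equation}\label{eq:gap}
\Hel(f_k)+2c_0\CV_c(f_k,a)\le8\pi-\delta\qquad\text{for all $k$ and all $a\in f_k[\Sph]$}.
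\end{equation}
Then $\eta$ is attained by a smooth embedding.
\end{thm}

For $c_0<0$, the threshold in \cite{Scharrer} involves an unspecified universal constant, and it is better than ours when $|c_0|V_0/A_0$ is large. That gain is due to a diameter bound, which can equally be inserted into Theorem~\ref{thm:criterion}. We do not consider higher genus.

\subsection{A setup for the direct method}

Our simplification is to apply Li--Yau inequalities \emph{only to the smooth surfaces $f_k$}. For these, the sign of $\CV_c$ is given by the classical divergence theorem. Three points then need attention.

\paragraph{Necks}
We cut the surface along a short curve and apply \eqref{eq:LY}, with a boundary term, to both pieces, using a separate centre for each. If neither piece is small, each contributes about $4\pi$, contrary to \eqref{eq:gap}. Hence the Courant--Lebesgue argument from the Plateau problem \cite{Courant} gives equicontinuity, and no bubble tree has to be constructed.

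\paragraph{Multiplicity}
We replace $\pi\,\#f^{-1}\{a\}$ by the integral of a continuous kernel, namely the conformal factor of stereographic projection that underlies the conformal area of Li and Yau \cite{LY}. The resulting bound passes to the limit at once. As in \cite{RS}, it is derived from Simon's test field computation \cite{Simon} by splitting $H=(H-c_0)+c_0$.

\paragraph{Regularity}
The limit is a minimizer, so we can compare it with a map that is affine on a small disc. Such comparisons go back to Simon \cite{Simon}, who used biharmonic graphs; see also \cite{KS}. Schygulla \cite{Schygulla} and Eichmann \cite{Eichmann} combined them with a correction of the constraints. Here the competitor is given by one explicit formula in a conformal chart.

\medskip
Besides textbook material, we quote two local facts about conformal immersions of a disc, Theorems~\ref{thm:Helein} and~\ref{thm:point}. They involve neither $c_0$ nor embeddedness, and they also underlie the compactness theory used in \cite{RS}.

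\subsection{Structure of this article}

Section~\ref{sec:prelim} states the two quoted results and proves an approximation lemma. Section~\ref{sec:LY} contains the local Li--Yau inequality and the estimates for the concentrated volume. In Section~\ref{sec:appl} we prove compactness and regularity, and deduce Theorems~\ref{thm:criterion} and~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and definitions}

We write $B_r(a)$ for open balls in $\R^3$ and $D_r(x)$ for open discs in $\R^2$, with $D_r:=D_r(0)$. The second fundamental form is $\II$, and $\Delta$ is the Euclidean Laplacian in a chart. Each $f\in\CM$ bounds a bounded open set $E$. Since $V_0>0$, the normal $n$ points into $E$, and $|E|=V_0$.

For $r>0$ let
\[
K_r(x):=\frac{r^2}{(|x|^2+r^2)^2}.
\]
If $\nu$ is a finite measure on $\R^3$, then Fubini's theorem gives
\[
\int K_r(x-a)\dd\nu(x)=\int_0^\infty\frac{\nu(B_{rs}(a))}{(rs)^2}\,\frac{4s^3}{(1+s^2)^3}\dd s .
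\]
The second factor has integral one. By Fatou's lemma,
\begin{equation}\label{eq:Fatou}
\liminf_{r\to0}\int K_r(x-a)\dd\nu(x)\ge\pi\,\theta_*(\nu,a),
\qquad\text{where }\theta_*(\nu,a):=\liminf_{r\to0}\frac{\nu(B_r(a))}{\pi r^2}.
\end{equation}

\subsection{Conformal immersions}

A map $f\in W^{2,2}_{\mathrm{loc}}$ from a Riemann surface to $\R^3$ is a \emph{conformal immersion} if, in conformal charts, $\langle\partial_if,\partial_jf\rangle=e^{2\lambda}\delta_{ij}$ with $\lambda\in L^\infty_{\mathrm{loc}}$. Differentiating these relations shows that $\Delta f$ is normal, so
\begin{equation}\label{eq:Laplace}
\Delta f=e^{2\lambda}Hn.
\end{equation}
The following results originate in work of H\'elein \cite{Helein} and of M\"uller and \v Sver\'ak \cite{MSv}. We use the versions of Kuwert and Li.

\begin{thm}[{\cite[Theorem~5.1]{KL}}]\label{thm:Helein}
Let $f_k\colon D_1\to\R^3$ be conformal immersions with $f_k(0)=0$, uniformly bounded area and $\int|\II_k|^2\dd\mu_k\le4\pi$. Then one of the following holds along a subsequence.
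\begin{enumerate}[(a)]
\item $\lambda_k$ is bounded in $L^\infty_{\mathrm{loc}}$, and $f_k$ converges weakly in $W^{2,2}_{\mathrm{loc}}$ to a conformal immersion.
\item $\lambda_k\to-\infty$ and $f_k\to0$ locally uniformly.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem~3.1]{KL}}]\label{thm:point}
Let $f\colon D_1\setminus\{0\}\to\R^3$ be a conformal immersion with finite area and $\int|\II|^2\dd\mu<\infty$. Then $f$ is of class $W^{2,2}$ near $0$, and there is an integer $m\ge0$ such that $\lambda-m\log|x|$ is continuous at $0$. For all small $s>0$, the image under $f$ of the measure $\mu|_{D_s}$ has density $m+1$ at $f(0)$.
\end{thm}

\subsection{Lipschitz immersions}

For $L\ge1$ let $\CI_L$ be the set of all $u\in W^{2,2}(\Sph;\R^3)$ such that, at almost every point,
\[
L^{-1}|v|\le|\mathrm du(v)|\le L|v|\qquad\text{for all tangent vectors }v.
\]
We give $\CI_L$ the norm topology of $W^{2,2}$, which is stronger than uniform convergence. In a chart, $H=g^{ij}\langle\partial_{ij}u,n\rangle$, where $g_{ij}=\langle\partial_iu,\partial_ju\rangle$. Thus the integrands of $\Hel$, $\CA$ and $\CV$ have the following form:
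\begin{equation}\label{eq:structure}
\text{polynomials of degree at most two in $\D^2u$, with coefficients smooth in $(u,\D u)$.}
\end{equation}
Here $\D u$ ranges in a compact set of matrices of rank two. Therefore the three functionals are continuous on $\CI_L$. They are smooth along $u+t\phi$ for smooth $\phi$ and small $|t|$, and their derivatives in any such direction $\phi$ are continuous on $\CI_L$ as well.

\begin{lem}\label{lem:approx}
Let $u\in\CI_L$.
\begin{enumerate}[(i)]
\item\label{it:open} If $u$ is injective, then so are all maps in a neighbourhood of $u$ in $\CI_L$.
\item\label{it:dense} The map $u$ is a $W^{2,2}$-limit of smooth maps in $\CI_{4L}$.
\item\label{it:flat} Fix a stereographic chart. There are $r_0,C>0$ such that for all $x_0\in D_1$ and $0<r\le r_0$, some $u_r\in\CI_{2L}$ agrees with $u$ outside $D_{4r}(x_0)$ and satisfies
\begin{equation}\label{eq:flat}
\int_{D_{4r}(x_0)}|\D^2u_r|^2\dd x\le C\int_{D_{4r}(x_0)\setminus D_r(x_0)}|\D^2u|^2\dd x .
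\end{equation}
In particular, $u_r\to u$ in $W^{2,2}$ as $r\to0$, uniformly in $x_0$.
\end{enumerate}
\end{lem}

\begin{remark}
The proof uses the observation of Schoen and Uhlenbeck \cite{SU} that local averages of a $W^{1,2}$-map on a surface stay close to its values. Statements like \eqref{it:open} and \eqref{it:dense} are known; compare \cite[Section~2]{KL}, \cite{CL} and \cite[Section~IV]{LMR}.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
We work in bounded parts of stereographic charts. Let $D$ be a disc of radius $s$, let $M$ be the mean of $\D u$ over $D$, and let $e=\|\D^2u\|_{L^2(D)}$. The Poincar\'e and Sobolev inequalities give
\begin{equation}\label{eq:Poincare}
\fint_D|\D u-M|\le Ce,\qquad |u(x)-u(y)-M(x-y)|\le Ces\quad\text{for }x,y\in\overline D .
\end{equation}

\eqref{it:open} Suppose $u_j\to u$ in $\CI_L$ and $u_j(x_j)=u_j(y_j)$ with $x_j\ne y_j$. Since $u$ is injective, along a subsequence $x_j$ and $y_j$ converge to the same point. Apply \eqref{eq:Poincare} to $u_j$ on the disc with diameter $[x_j,y_j]$. Then $e_j\to0$, so the first inequality gives $|M_jv|\ge c|v|$ for large $j$, with $c>0$ fixed. The second gives $c|x_j-y_j|\le Ce_j|x_j-y_j|$, a contradiction.

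\eqref{it:dense} Fix a radial mollifier $\kappa\in C_c^\infty(D_1)$. For $0\le\sigma\in C_c^\infty(\R^2)$ with $|\D\sigma|\le\frac12$, set
\[
T_\sigma u(x):=\int_{D_1}u(x+\sigma(x)y)\,\kappa(y)\dd y .
\]
The operator $T_\sigma$ fixes affine maps. The map $T_\sigma u$ is smooth on $\{\sigma>0\}$, and also near each zero of $\sigma$ near which $u$ is smooth. On $\{\sigma=0\}$ we have $T_\sigma u=u$, and hence $\D T_\sigma u=\D u$ almost everywhere. If $\sigma(x)>0$, then differentiation under the integral gives
\begin{equation}\label{eq:T}
|\D T_\sigma u(x)-M|\le C\fint_{D_{\sigma(x)}(x)}|\D u-M|\qquad\text{for every constant matrix }M.
\end{equation}
Taking for $M$ the mean of $\D u$ and using \eqref{eq:Poincare}, we find that
\begin{equation}\label{eq:close}
|\D T_\sigma u(x)-\D u(x')|\le C\|\D^2u\|_{L^2(D_{\sigma(x)}(x))}
\end{equation}
for all $x'$ in a subset of $D_{\sigma(x)}(x)$ of positive measure. Consequently $T_{s\sigma}u\in\CI_{2L}$ for small $s>0$.

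The maps $x\mapsto x+\sigma(x)y$ are diffeomorphisms with Jacobian at least $\frac12$. Hence $T_\sigma$ is bounded on $W^{2,2}$, with norm controlled by $\|\sigma\|_{C^2}$. As $s\to0$, we have $T_{s\sigma}u\to u$ in $W^{2,2}$ for smooth $u$, and therefore for all $u$. Performing this construction successively in two charts, with sets $\{\sigma>0\}$ that cover $\Sph$, proves \eqref{it:dense}.

\eqref{it:flat} We place the origin at $x_0$. Let $Z:=D_{4r}\setminus\overline{D_r}$ and $e:=\|\D^2u\|_{L^2(Z)}$. Choose the affine map $\ell$ so that $u-\ell$ and $\D u-\D\ell$ have mean zero on $Z$. Then
\begin{equation}\label{eq:annulus}
r^{-2}\|u-\ell\|_{L^2(Z)}+r^{-1}\|\D u-\D\ell\|_{L^2(Z)}\le Ce .
\end{equation}
Fix $\sigma_1$ as in \eqref{it:dense}, supported in $\{1<|x|<4\}$ and positive on $\{2\le|x|\le3\}$. Fix also a smooth $\chi_1$ with $\chi_1=0$ on $D_2$ and $\chi_1=1$ outside $D_3$. With $\sigma:=r\sigma_1(\cdot/r)$ and $\chi:=\chi_1(\cdot/r)$, define
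\[
u_r:=\ell+\chi\,T_\sigma(u-\ell).
\]
This map equals $\ell$ on $D_{2r}$, equals $T_\sigma u$ outside $D_{3r}$, and equals $u$ outside $D_{4r}$. The diffeomorphisms $x\mapsto x+\sigma(x)y$ preserve $Z$. Thus \eqref{eq:annulus} and the $W^{2,2}$-bound for $T_{\sigma_1}$ give \eqref{eq:flat} by scaling.

On $D_{3r}\setminus D_{2r}$ we have $\sigma\ge r/C$. So the definition of $T_\sigma$, \eqref{eq:T} and \eqref{eq:annulus} yield $|\D u_r-\D\ell|\le Ce$ on $D_{3r}$. By \eqref{eq:annulus} again, $|\D\ell-\D u|\le Ce$ on a subset of $Z$ of positive measure. Outside $D_{3r}$ we use \eqref{eq:close}. Since $e\to0$ as $r\to0$, uniformly in $x_0$, it follows that $u_r\in\CI_{2L}$ for small $r$.
\end{proof}

\section{The Li--Yau inequality in the smooth setting}\label{sec:LY}

\subsection{A local inequality}

All our geometric estimates follow from one computation.

\begin{lem}\label{lem:LY}
Let $f\colon\Sigma\to\R^3$ be a smooth immersion of a compact oriented surface, possibly with boundary. For $a\in\R^3$, $r\ge0$ and $0<\rho\le\infty$ put
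\[
X:=\Bigl(\frac1{|f-a|^2+r^2}-\frac1{\rho^2}\Bigr)_+(f-a),\qquad U:=\{|f-a|^2+r^2<\rho^2\}\subset\Sigma .
\]
If $r>0$, then
\begin{equation}\label{eq:local}
4\int_UK_r(f-a)\dd\mu\le\frac14\int_U(H-c_0)^2\dd\mu+\frac{4\mu(U)}{\rho^2}-2c_0\int_\Sigma\langle X,n\rangle\dd\mu+2\int_{\partial\Sigma}|X|\dd s .
\end{equation}
If $r=0$ and $a\notin f[\partial\Sigma]$, the same holds with $4\pi\,\#f^{-1}\{a\}$ on the left.
\end{lem}

\begin{remark}
For closed $\Sigma$, $r=0$ and $\rho=\infty$, this is \eqref{eq:LY}. For a proper immersion without boundary such that $\CV_c(f,a)$ exists, apply the lemma to a compact domain whose interior contains $f^{-1}[\overline{B_\rho(a)}]$ and let $\rho\to\infty$. By dominated convergence, this recovers \cite[Lemma~1.3]{RS}.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:LY}]
Let $r>0$. Set $\xi:=-\langle f-a,n\rangle/(|f-a|^2+r^2)$ and $\zeta:=-\langle X,n\rangle$, so that $|\zeta|\le|\xi|$. The field $X$ is Lipschitz. Its tangential divergence vanishes almost everywhere outside $U$, while on $U$
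\[
\Div_\Sigma X=\frac{2}{|f-a|^2+r^2}-\frac2{\rho^2}-\frac{2|(f-a)^\top|^2}{(|f-a|^2+r^2)^2}
=2K_r(f-a)+2\xi^2-\frac2{\rho^2}.
\]
The divergence theorem on $\Sigma$ gives $\int_\Sigma\Div_\Sigma X\dd\mu\le\int_\Sigma H\zeta\dd\mu+\int_{\partial\Sigma}|X|\dd s$. Now \eqref{eq:local} follows from
\[
2H\zeta-4\xi^2\le2c_0\zeta+2(H-c_0)\zeta-4\zeta^2\le2c_0\zeta+\tfrac14(H-c_0)^2 .
\]
Finally let $r\to0$. The right hand side converges, since $|X|\le|f-a|^{-1}$ is integrable. On the left we use \eqref{eq:Fatou}, noting that each preimage of $a$ contributes one to the density.
\end{proof}

\subsection{On the concentrated volume}

For $\rho=\infty$ we denote the field $X$ by $X_{a,r}=(f-a)/(|f-a|^2+r^2)$, and we write $X_a:=X_{a,0}$. Thus $\CV_c(f,a)=-\int\langle X_a,n\rangle\dd\mu$. The next lemma is close to the estimates in \cite[Section~3]{RS}.

\begin{lem}\label{lem:cont}
Let $f\in\CM$ with $\CW(f)\le\Lambda$. There is $C=C(\Lambda,A_0)$ such that for all $a,b\in\R^3$ and $r>0$,
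\[
\mu(f^{-1}[B_r(a)])\le\Lambda r^2,\qquad
\int|X_{a,r}-X_a|\dd\mu\le C\sqrt r,\qquad
\int|X_a-X_b|\dd\mu\le C\sqrt{|a-b|}.
\]
\end{lem}

\begin{proof}
The first bound is \eqref{eq:local} with $c_0=0$ and $\rho=\infty$, because $4K_r\ge r^{-2}$ on $B_r(0)$. With $t_a:=|f-a|$, it implies
\[
\int t_a^{-3/2}\dd\mu\le\frac32\int_0^\infty\min\{\Lambda s^2,A_0\}\,s^{-5/2}\dd s\le3\Lambda+A_0 .
\]
It remains to observe that
\[
|X_{a,r}-X_a|=\frac{r^2}{t_a(t_a^2+r^2)}\le\frac{\sqrt r}{t_a^{3/2}},\qquad
|X_a-X_b|=\frac{|a-b|}{t_at_b}\le\frac{\sqrt{2|a-b|}}{\min\{t_a,t_b\}^{3/2}}.\qedhere
\]
\end{proof}

We now explain the constant $\Gamma$. As in \cite{RS}, we bound $\CV_c$ from below by means of the diameter. In place of Simon's chain of balls \cite[Lemma~1.1]{Simon}, three balls are enough.

\begin{lem}\label{lem:threshold}
Let $f\in\CM$ and $\delta>0$ satisfy $\Hel(f)\le8\pi+\Gamma-\delta$. Then $\Hel(f)+2c_0\CV_c(f,a)\le8\pi-\delta$ for all $a\in f[\Sph]$.
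\end{lem}

\begin{proof}
Apply the divergence theorem in $E$ to the field of Lemma~\ref{lem:LY}, regarded as a field on $\R^3$, and let $r\to0$. For the field $X$ with $r=0$, this gives
\begin{equation}\label{eq:Gauss}
-\int\langle X,n\rangle\dd\mu=\int_{E\cap B_\rho(a)}\Bigl(\frac1{|x-a|^2}-\frac3{\rho^2}\Bigr)\dd x\ge-\frac{2}{\rho^2}|E\cap B_\rho(a)| .
\end{equation}
In particular, $\CV_c(f,a)=\int_E|x-a|^{-2}\dd x$.

Let $c_0\ge0$. Among sets of volume $V_0$, the last integral is largest for the ball centred at $a$. Its radius is $R:=(3V_0/4\pi)^{1/3}$, and so $2c_0\CV_c(f,a)\le8\pi c_0R=-\Gamma$.

Let $c_0<0$, and let $d$ be the diameter of $f[\Sph]$. By connectedness there are $a_0,a_1,a_2\in f[\Sph]$ with $|a_j-a_0|=jd/2$. Their mutual distances are at least $d/2$, so the balls $B_{d/4}(a_j)$ are disjoint. We add the inequalities of Lemma~\ref{lem:LY} for these three centres, with $r=0$ and $\rho=d/4$. By \eqref{eq:Gauss},
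\[
12\pi\le\Hel(f)+\frac{64}{d^2}\bigl(A_0+|c_0|V_0\bigr).
\]
For $a\in f[\Sph]$ we have $\CV_c(f,a)\ge V_0/d^2$. Put $t:=|c_0|V_0/(32(A_0+|c_0|V_0))$, so that $\Gamma=4\pi t/(1+t)$. Then
\[
\Hel(f)+2c_0\CV_c(f,a)\le\Hel(f)-t\bigl(12\pi-\Hel(f)\bigr)=8\pi+(1+t)\bigl(\Hel(f)-8\pi-\Gamma\bigr),
\]
which is at most $8\pi-\delta$.
\end{proof}

\section{Application to the Canham--Helfrich model}\label{sec:appl}

\subsection{Compactness and embeddedness}

Let $f_k$ and $\delta$ be as in Theorem~\ref{thm:criterion}. Since $\CW(f_k)\le2\Hel(f_k)+\frac12c_0^2A_0$, there is $\Lambda$ with $\CW(f_k)\le\Lambda$ for all $k$. Constants in this subsection do not depend on $k$.

\begin{lem}\label{lem:neck}
There is $\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$, and let $\gamma\subset\Sph$ be a smooth simple closed curve such that $f_k[\gamma]$ has length at most $\delta\eps/16$. Then $f_k$ maps one of the two discs bounded by $\gamma$ into a ball of radius $\eps$.
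\end{lem}

\begin{proof}
Let $\Omega_1,\Omega_2$ be the two closed discs and fix $y\in f_k[\gamma]$. If neither disc is mapped into $B_\eps(y)$, then by connectedness there are $a_i\in f_k[\Omega_i]$ with $|a_i-y|=\eps$. On $\gamma$ we have $|f_k-a_i|\ge\eps/2$. Hence Lemma~\ref{lem:LY} on $\Omega_i$, with $r=0$ and $\rho=\infty$, gives
\[
4\pi\le\frac14\int_{\Omega_i}(H_k-c_0)^2\dd\mu_k-2c_0\int_{\Omega_i}\langle X_{a_i},n_k\rangle\dd\mu_k+\frac\delta4 .
\]
We add these two inequalities and replace $X_{a_2}$ by $X_{a_1}$ using Lemma~\ref{lem:cont}. By \eqref{eq:gap},
\[
8\pi\le\Hel(f_k)+2c_0\CV_c(f_k,a_1)+C\sqrt\eps+\frac\delta2\le8\pi-\frac\delta2+C\sqrt\eps .
\]
This is false for small $\eps$.
\end{proof}

\begin{prop}\label{prop:limit}
For some $L$ there is an injective conformal immersion $f\in\CI_L$ with $\CA(f)=A_0$, $\CV(f)=V_0$ and $\Hel(f)\le\eta$.
\end{prop}

\begin{proof}
We pass to subsequences without further mention.

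\emph{Step 1: Uniform convergence.}
Since $f_k$ encloses the volume $V_0$, its image has diameter at least $R=(3V_0/4\pi)^{1/3}$. As in the proof of Lemma~\ref{lem:threshold}, the image contains three points at mutual distance at least $R/2$. By uniformization and a M\"obius transformation, both preserving the orientation, we may assume that $f_k$ is conformal and that these points are the images of three fixed points $p_0,p_1,p_2\in\Sph$. After a translation, $f_k(p_0)=0$.

Conformality gives $\int_{\Sph}|\mathrm df_k|^2=2A_0$. For $p\in\Sph$, let $l(\sigma)$ be the length of the image of the geodesic circle of radius $\sigma$ about $p$. By the Cauchy--Schwarz inequality,
\[
\int_s^{\sqrt s}\frac{l(\sigma)^2}{2\pi\sigma}\dd\sigma\le2A_0\qquad\text{for }0<s<1 .
\]
So $l(\sigma)^2\le8\pi A_0/|\log s|$ for some $\sigma\in(s,\sqrt s)$. Given $0<\eps<\min\{\eps_0,R/4\}$, choose $s$, independently of $k$ and $p$, so small that Lemma~\ref{lem:neck} applies to this circle and that its exterior contains at least two of the $p_j$. The exterior then cannot be mapped into a ball of radius $\eps$, so the interior is. With Lemma~\ref{lem:cont}, the geodesic disc $\Omega$ of radius $s$ about $p$ therefore satisfies
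\begin{equation}\label{eq:equi}
\operatorname{diam}f_k[\Omega]\le2\eps,\qquad\mu_k(\Omega)\le\Lambda\eps^2 .
\end{equation}
By the Arzel\`a--Ascoli theorem, $f_k$ converges uniformly to a map $f$. The normalization shows that $f$ is not constant.

\emph{Step 2: Convergence of the functionals.}
By the Gauss--Bonnet theorem, the measures $|\II_k|^2\mu_k$ have mass $4\CW(f_k)-8\pi\le4\Lambda$. We may assume that they converge weakly. Let $S$ be the finite set of atoms of mass at least $4\pi$ of the limit. Cover $\Sph\setminus S$ by countably many conformal coordinate discs on each of which Theorem~\ref{thm:Helein} applies for large $k$, after a translation. Along a diagonal sequence, each disc is of type (a) or (b), and overlapping discs have the same type. As $\Sph\setminus S$ is connected and $f$ is not constant, all discs are of type (a).

Thus $f$ is a conformal immersion on $\Sph\setminus S$. Locally on this set, $\lambda_k$ is bounded, $f_k\rightharpoonup f$ in $W^{2,2}$, and by Rellich's theorem $\D f_k\to\D f$ almost everywhere. By \eqref{eq:equi}, no area concentrates at $S$, so the area densities converge in $L^1(\Sph)$. Hence $\CA(f)=A_0$ and $\CV(f)=V_0$.

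In a conformal chart, the integrands of $\int|\II_k|^2\dd\mu_k$ and $4\Hel(f_k)$ are
\[
\sum_{i,j}\bigl(e^{-\lambda_k}\langle\partial_{ij}f_k,n_k\rangle\bigr)^2
\qquad\text{and}\qquad
\bigl(e^{-\lambda_k}\langle\Delta f_k,n_k\rangle-c_0e^{\lambda_k}\bigr)^2 .
\]
Away from $S$, the functions in parentheses converge weakly in $L^2_{\mathrm{loc}}$ to those of $f$; compare \cite[Section~3]{MS}. Therefore $\int|\II|^2\dd\mu<\infty$ and $\Hel(f)\le\eta$.

\emph{Step 3: Multiplicity one.}
Let $p\in\Sph$ and $r>0$. Inequality \eqref{eq:local} with $\rho=\infty$, Lemma~\ref{lem:cont} and \eqref{eq:gap} give
\[
4\int K_r\bigl(f_k-f_k(p)\bigr)\dd\mu_k\le\Hel(f_k)+2c_0\CV_c(f_k,f_k(p))+C\sqrt r\le8\pi-\delta+C\sqrt r .
\]
Let $k\to\infty$ and then $r\to0$. By \eqref{eq:Fatou}, we obtain $\theta_*(f_\#\mu,f(p))<2$. On the other hand, Theorem~\ref{thm:point} applies at every point of $\Sph$, and each preimage of $f(p)$ contributes its number $m+1$ to this density. So $f$ is injective and $m=0$ everywhere. Consequently $f\in W^{2,2}(\Sph;\R^3)$ and $\lambda$ is bounded near every point, that is, $f\in\CI_L$ for some $L$.
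\end{proof}

\subsection{Regularity}

Let $f$ be the map from Proposition~\ref{prop:limit}, and write $G(u):=(\CA(u)-A_0,\CV(u)-V_0)$. We first extend the class of competitors, correcting the constraints by a two-parameter variation as in \cite{Schygulla,Eichmann}.

\begin{lem}\label{lem:penalty}
Suppose that the mean curvature of $f$ is not almost everywhere constant. Then there is $C$ such that
\begin{equation}\label{eq:penalty}
\Hel(f)\le\Hel(u)+C|G(u)|
\end{equation}
for all $u$ in a neighbourhood of $f$ in $\CI_{2L}$.
\end{lem}

\begin{proof}
For smooth $\phi\colon\Sph\to\R^3$, the first variation formulas
\[
\D G(f)\phi=-\Bigl(\int H\langle n,\phi\rangle\dd\mu,\ \int\langle n,\phi\rangle\dd\mu\Bigr)
\]
follow from the smooth case by Lemma~\ref{lem:approx}\eqref{it:dense}. Since $Hn$ and $n$ are linearly independent, there are smooth $\phi_1,\phi_2$ such that $\D G(f)\phi_1,\D G(f)\phi_2$ is the standard basis of $\R^2$.

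By Lemma~\ref{lem:approx}\eqref{it:dense} and continuity, it suffices to prove \eqref{eq:penalty} for smooth $u$ near $f$ in $\CI_{8L}$. Put $u^t:=u+t_1\phi_1+t_2\phi_2$. We use Lemma~\ref{lem:approx}\eqref{it:open} in $\CI_{16L}$ and the continuity of the first variations. They give $t_0>0$ such that, for all such $u$ close enough to $f$ and all $|t|\le t_0$, the map $u^t$ is a smooth embedding and
\[
|\D_tG(u^t)-\mathrm{Id}|\le\tfrac12,\qquad|\D_t\Hel(u^t)|\le C,\qquad2|G(u)|\le t_0 .
\]
Then $t\mapsto t-G(u^t)$ is a contraction of the disc $\{|t|\le2|G(u)|\}$ into itself. At its fixed point we have $u^t\in\CM$, and so
\[
\Hel(f)\le\eta\le\Hel(u^t)\le\Hel(u)+2C|G(u)|.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:smooth}
The map $f$ is smooth.
\end{prop}

\begin{proof}
We fix any stereographic chart and prove smoothness in $D_1$. If $H$ is constant, then \eqref{eq:Laplace} reads $\Delta f=H\,\partial_1f\times\partial_2f$. The right hand side is bounded, so $f\in W^{2,p}_{\mathrm{loc}}$ for all $p<\infty$, and smoothness follows by iteration. We may thus assume \eqref{eq:penalty}.

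\emph{Step 1: Morrey decay.}
For $x_0\in D_1$ let $b(r):=\int_{D_r(x_0)}|\D^2f|^2\dd x$. For small $r$, uniformly in $x_0$, we can insert the map $f_r$ from Lemma~\ref{lem:approx}\eqref{it:flat} into \eqref{eq:penalty}. The integrands of $\CA$ and $\CV$ are bounded, so $|G(f_r)|\le Cr^2$. The energies outside $D_{4r}(x_0)$ cancel, and \eqref{eq:Laplace} and \eqref{eq:flat} yield
\begin{equation}\label{eq:hole}
\int_{D_r(x_0)}|\Delta f|^2\dd x\le C\int_{D_{4r}(x_0)}(H-c_0)^2\dd\mu+Cr^2\le C\bigl(b(4r)-b(r)\bigr)+Cr^2 .
\end{equation}

Let $z$ be the Newtonian potential of the restriction of $\Delta f$ to $D_r(x_0)$. Then $\|\D^2z\|_{L^2(\R^2)}=\|\Delta f\|_{L^2(D_r(x_0))}$. The function $|\D^2(f-z)|^2$ is subharmonic on $D_r(x_0)$, so its integral over $D_{r/2}(x_0)$ is at most a quarter of that over $D_r(x_0)$. Hence
\[
\sqrt{b(r/2)}\le\tfrac12\sqrt{b(r)}+\tfrac32\|\Delta f\|_{L^2(D_r(x_0))}.
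\]
Squaring, and using \eqref{eq:hole} and the monotonicity of $b$, we get
\[
b(r/2)\le\tfrac12b(4r)+C_1\bigl(b(4r)-b(r/2)\bigr)+Cr^2 .
\]
We fill the hole as in \cite{Widman}, by adding $C_1b(r/2)$ to both sides. This gives $b(r/2)\le\vartheta\,b(4r)+Cr^2$ with $\vartheta=(C_1+\frac12)/(C_1+1)<1$. By iteration there is $0<\alpha<1$ with
\begin{equation}\label{eq:Morrey}
b(r)\le Cr^\alpha\qquad\text{for all $x_0\in D_1$ and all small $r$}.
\end{equation}

\emph{Step 2: The Euler--Lagrange equation.}
If $\phi$ is smooth and $\D G(f)\phi=0$, then $|G(f+t\phi)|\le Ct^2$, and \eqref{eq:penalty} implies $\D\Hel(f)\phi=0$. So $f$ is a critical point of $\Hel+\beta_1\CA+\beta_2\CV$ for some $\beta_1,\beta_2\in\R$.

We only need the form of this equation. For $\phi\in C_c^\infty(D_1;\R^3)$, the only term of the first variation that contains $\D^2\phi$ is
\[
\frac12\int(H-c_0)\,g^{ij}\langle\partial_{ij}\phi,n\rangle\dd\mu=\frac12\int\langle w,\Delta\phi\rangle\dd x,\qquad w:=(H-c_0)n\in L^2 .
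\]
Together with \eqref{eq:Laplace}, we obtain the distributional system
\begin{equation}\label{eq:system}
\Delta w=\Div Q+q,\qquad\Delta f=e^{2\lambda}(w+c_0n),
\end{equation}
where $Q$ and $q$ are of the form \eqref{eq:structure}. In particular, $|Q|+|q|\le C(1+|\D^2f|^2)$.

\emph{Step 3: Bootstrap.}
Let $\nu$ be the measure $(1+|\D^2f|^2)\dd y$ on $D_1$. By \eqref{eq:system}, $w$ is the sum of a harmonic function on $D_1$ and a potential bounded by $C\int|x-y|^{-1}\dd\nu(y)$. We estimate the latter by a simple case of Adams' inequality \cite{Adams}.

Put $s:=\alpha/2$ and $p:=2+s$. By \eqref{eq:Morrey}, the integral $\int|x-y|^{-s}\dd\nu(y)$ is bounded for $x\in D_1$. Since $s(p-1)+(2-s^2)=p$, H\"older's inequality gives
\[
\Bigl(\int\frac{\dd\nu(y)}{|x-y|}\Bigr)^p\le\Bigl(\int\frac{\dd\nu(y)}{|x-y|^s}\Bigr)^{p-1}\int\frac{\dd\nu(y)}{|x-y|^{2-s^2}} .
\]
The right hand side is integrable in $x$ over $D_1$. Thus $w\in L^p_{\mathrm{loc}}$ with $p>2$.

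Whenever $w\in L^p_{\mathrm{loc}}$ with $2<p<4$, the Calder\'on--Zygmund estimates for \eqref{eq:system} give successively
\[
f\in W^{2,p}_{\mathrm{loc}},\qquad Q,q\in L^{p/2}_{\mathrm{loc}},\qquad w\in W^{1,p/2}_{\mathrm{loc}}\subset L^{2p/(4-p)}_{\mathrm{loc}} .
\]
After finitely many steps the exponent reaches $4$. One more step gives $w\in L^p_{\mathrm{loc}}$, and hence $f\in W^{2,p}_{\mathrm{loc}}$, for all $p<\infty$.

Finally, suppose that $j\ge2$ and $f\in W^{j,p}_{\mathrm{loc}}$ for all $p<\infty$. Then $Q,q\in W^{j-2,p}_{\mathrm{loc}}$, hence $w\in W^{j-1,p}_{\mathrm{loc}}$, and hence $f\in W^{j+1,p}_{\mathrm{loc}}$, again for all $p<\infty$. By induction, $f$ is smooth.
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By Propositions~\ref{prop:limit} and~\ref{prop:smooth}, $f$ is a smooth injective immersion of $\Sph$ which satisfies the constraints. So $f\in\CM$, and $\Hel(f)\le\eta$ shows that $f$ is a minimizer.
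\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\eta<8\pi+\Gamma$, there are $0<\delta<1$ and a minimizing sequence in $\CM$ with $\Hel(f_k)\le8\pi+\Gamma-\delta$. Lemma~\ref{lem:threshold} gives \eqref{eq:gap}, so Theorem~\ref{thm:criterion} applies.

For $c_0\ge0$, the inequality $\Gamma\ge\Gamma_{\mathrm{RS}}$ follows from $4^3\cdot6<6^3\cdot4$. For $c_0<0$, we use $\sqrt{1+x}-1\le x/2$ to find
\[
0<\Gamma_{\mathrm{RS}}\le\frac{4\pi|c_0|V_0}{324A_0+216|c_0|V_0}<\Gamma .
\]
Lastly, a round sphere of radius $R$ has energy $\pi(2-c_0R)^2$. This is less than $8\pi$ for small $R$, so $\eta(c_0,4\pi R^2,\frac43\pi R^3)<8\pi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} D.~R. Adams. A note on Riesz potentials. \emph{Duke Math. J.}, 42:765--778, 1975.

\bibitem{Canham} P.~B. Canham. The minimum energy of bending as a possible explanation of the biconcave shape of the human red blood cell. \emph{J. Theoret. Biol.}, 26:61--81, 1970.

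\bibitem{CL} J.~Chen and Y.~Li. Extendability of conformal structures on punctured surfaces. arXiv:1509.08061.

\bibitem{Courant} R.~Courant. \emph{Dirichlet's Principle, Conformal Mapping, and Minimal Surfaces}. Interscience, New York, 1950.

\bibitem{Eichmann} S.~Eichmann. Lower semicontinuity for the Helfrich problem. \emph{Ann. Global Anal. Geom.}, 58:147--175, 2020.

\bibitem{Helein} F.~H\'elein. \emph{Harmonic Maps, Conservation Laws and Moving Frames}. Cambridge University Press, second edition, 2002.

\bibitem{Helfrich} W.~Helfrich. Elastic properties of lipid bilayers: theory and possible experiments. \emph{Z. Naturforsch. C}, 28:693--703, 1973.

\bibitem{KL} E.~Kuwert and Y.~Li. $W^{2,2}$-conformal immersions of a closed Riemann surface into $\R^n$. \emph{Comm. Anal. Geom.}, 20:313--340, 2012. arXiv:1007.3967.

\bibitem{KS} E.~Kuwert and R.~Sch\"atzle. Minimizers of the Willmore functional under fixed conformal class. \emph{J. Differential Geom.}, 93:471--530, 2013.

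\bibitem{LMR} T.~Lan, D.~Martino, and T.~Rivi\`ere. The analysis of Willmore surfaces and its generalizations in higher dimensions. arXiv:2511.01777.

\bibitem{LY} P.~Li and S.-T. Yau. A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces. \emph{Invent. Math.}, 69:269--291, 1982.

\bibitem{MR} A.~Mondino and T.~Rivi\`ere. Immersed spheres of finite total curvature into manifolds. \emph{Adv. Calc. Var.}, 7:493--538, 2014.

\bibitem{MS} A.~Mondino and C.~Scharrer. Existence and regularity of spheres minimising the Canham--Helfrich energy. \emph{Arch. Ration. Mech. Anal.}, 236:1455--1485, 2020.

\bibitem{MSv} S.~M\"uller and V.~\v Sver\'ak. On surfaces of finite total curvature. \emph{J. Differential Geom.}, 42:229--258, 1995.

\bibitem{Riviere} T.~Rivi\`ere. Analysis aspects of Willmore surfaces. \emph{Invent. Math.}, 174:1--45, 2008.

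\bibitem{RS} F.~Rupp and C.~Scharrer. Li--Yau inequalities for the Helfrich functional and applications. \emph{Calc. Var. Partial Differential Equations}, 62, 2023. arXiv:2203.12360.

\bibitem{Scharrer} C.~Scharrer. Properties of surfaces with spontaneous curvature. arXiv:2310.19935.

\bibitem{SU} R.~Schoen and K.~Uhlenbeck. Boundary regularity and the Dirichlet problem for harmonic maps. \emph{J. Differential Geom.}, 18:253--268, 1983.

\bibitem{Schygulla} J.~Schygulla. Willmore minimizers with prescribed isoperimetric ratio. \emph{Arch. Ration. Mech. Anal.}, 203:901--941, 2012.

\bibitem{Simon} L.~Simon. Existence of surfaces minimizing the Willmore functional. \emph{Comm. Anal. Geom.}, 1:281--326, 1993.

\bibitem{Widman} K.-O. Widman. H\"older continuity of solutions of elliptic systems. \emph{Manuscripta Math.}, 5:299--308, 1971.

\end{thebibliography}
\end{document}
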